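\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\conf}{conf}
\DeclareMathOperator{\spann}{span}

\begin{document}

\title[Ergodic decomposition of Hua--Pickrell measures]{A short proof of the ergodic decomposition of finite or infinite Hua--Pickrell measures}
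\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Qiu's description of the ergodic decomposition of the Hua--Pickrell measures on infinite Hermitian matrices. For real values of the parameter, this description has three parts: the Gaussian parameter vanishes, the parameter $\gamma_1$ is a principal value of the sum of the asymptotic eigenvalues, and the decomposing measure is a finite or $\sigma$-finite determinantal measure. We derive all three from one estimate. If the rescaled pseudo-Jacobi functions are numbered from the highest degree downwards, then $x$ times the $k$-th function has norm $O(1/k)$, uniformly in the size of the matrix. The infinite measures are reduced to this estimate by means of a Gram matrix and Markov's inequality.
\end{abstract}

\maketitle

\section{Introduction: main objects and results}

\subsection{Main objects}
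The Hua--Pickrell measures $m^{(s)}$ are unitarily invariant measures on infinite Hermitian matrices. Borodin and Olshanski \cite{BO} found the ergodic decomposition of the finite ones, up to two scalar parameters $\gamma_1$ and $\gamma_2$, and asked for the decomposition of the infinite ones. Qiu \cite{Qiu} settled both questions for real $s$. Our purpose is to prove his theorems, in the same generality, by a shorter argument.

We take as known the facts (F1) and (F2) below, which define the decomposing measure, the classical formulas for pseudo-Jacobi polynomials and Bessel functions, and the basic properties of determinantal probabilities. No result of \cite{Qiu} is assumed, nor any theorem on infinite determinantal measures.

\subsubsection{Hua--Pickrell measures}
Let $H$ be the space of infinite Hermitian matrices, on which $U(\infty)$ acts by conjugation, and let $X_N$ be the upper left $N\times N$ corner of $X\in H$. For $s\in\C$ put
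\[
w_N^{(s)}(x)=(1+ix)^{-s-N}(1-ix)^{-\bar s-N},\qquad x\in\R .
\]
The measure $m^{(s)}$ is the $U(\infty)$-invariant measure on $H$ under which, for all $N$ from some $N_0\ge 2$ on, the corner $X_N$ has distribution
\begin{equation}\label{HP}
\mathrm{const}_{s,N}\,\det w_N^{(s)}(X_N)\,dX_N ,
\end{equation}
where $dX_N$ is Lebesgue measure \cite[\S\S3, 8]{BO}. If $\Re s>-\frac12$, it is a probability measure. Otherwise it is infinite and is defined up to a positive factor. We write $n_s$ for the least integer $n\ge0$ with $\Re s+n>-\frac12$.

\subsubsection{Finite and infinite determinantal measures}
Let $\R^*=\R\setminus\{0\}$ and $L^2=L^2(\R,dx)$. Let $\Conf(\R^*)$ be the space of locally finite configurations in $\R^*$, and $\Conf(\R^*;S)$ the set of those contained in $S$. For a Borel function $g:\R\to[0,1]$ put $\Psi_g(\mathcal X)=\prod_{x\in\mathcal X}g(x)$. A probability measure on $\Conf(\R^*)$ is determined by the integrals of $\Psi_g$ with $g$ continuous and equal to $1$ near $0$.

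An orthogonal projection $P$ in $L^2$ that is locally of trace class on $\R^*$ defines a determinantal probability $\PP_P$, see \cite{ST,Sosh}. It satisfies
\begin{equation}\label{DPP}
\int\Psi_g\,d\PP_P=\det\big(1-\sqrt{1-g}\,P\sqrt{1-g}\big)
\end{equation}
whenever $\sqrt{1-g}\,P\sqrt{1-g}$ is of trace class. If $P$ has finite rank and $f$ is bounded and real, then
\begin{equation}\label{var}
\E\sum_{x\in\mathcal X}f(x)=\int f(x)P(x,x)\,dx,\qquad
\Var\sum_{x\in\mathcal X}f(x)\le\int f(x)^2P(x,x)\,dx ,
\end{equation}
since the variance equals $\tr(f^2P)-\tr(PfP)^2$.

The following notion is due to Bufetov \cite{Buf-inf}. Let $\cE_0=(-1,1)\setminus\{0\}$, and let $\mathscr H\subset L^2_{\mathrm{loc}}(\R^*)$ be a subspace such that, for each precompact Borel set $B\subset\R^*$,
\begin{itemize}
\item[(A1)] $\one_{\cE_0\cup B}\mathscr H$ is a closed subspace of $L^2$;
\item[(A2)] the projection onto it is locally of trace class;
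\item[(A3)] the only element of $\mathscr H$ that vanishes on $\cE_0$ is $0$.
\end{itemize}
Then $\BB(\mathscr H,\cE_0)$ denotes a measure on $\Conf(\R^*)$ with two properties. First, almost every configuration has finitely many points outside $\cE_0$. Second, each set $\Conf(\R^*;\cE_0\cup B)$ has finite positive measure, and the normalized restriction to it is the determinantal probability of the projection in (A2). These properties fix the measure up to a positive factor. In our case its existence will come out of the proof.

\subsubsection{Ergodic measures and ergodic decomposition}
The ergodic invariant probabilities $\eta_\omega$ on $H$ are indexed \cite{Pickrell,OV} by the set $\Omega$ of quadruples $\omega=(\alpha^+,\alpha^-,\gamma_1,\delta)$, where $\alpha^\pm=(\alpha_1^\pm\ge\alpha_2^\pm\ge\dots\ge0)$, $\gamma_1,\delta\in\R$, and the Gaussian parameter
\[
\gamma_2:=\delta-\sum_i(\alpha_i^+)^2-\sum_i(\alpha_i^-)^2
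\]
is nonnegative. We use two facts.
\begin{itemize}
\item[(F1)] There is a unique $\sigma$-finite measure $\MM^{(s)}$ on $\Omega$ such that $m^{(s)}=\int\eta_\omega\,\MM^{(s)}(d\omega)$. See \cite{BO} for finite $m^{(s)}$ and \cite{Buf-sb,Buf-AIF} for infinite $m^{(s)}$.
\item[(F2)] For $\eta_\omega$-almost every $X$ and every $i$, the positive part of the $i$-th largest eigenvalue of $\pm X_N/N$ tends to $\alpha_i^\pm$. Moreover $\tr X_N/N\to\gamma_1$ and $\tr X_N^2/N^2\to\delta$. See \cite{OV} and \cite[\S5]{BO}.
\end{itemize}

\subsubsection{The forgetting map}
Let $\conf(\omega)\in\Conf(\R^*)$ consist of the nonzero numbers among the $\alpha_i^+$ and $-\alpha_i^-$, with multiplicities. Consider the conditions
\begin{equation}\label{supp}
\alpha_i^\pm>0\ \text{ for all } i,\qquad \gamma_2=0,\qquad
\gamma_1=\lim_{j\to\infty}\sum_{x\in\conf(\omega)}x\,\chi_j(x).
\end{equation}
Following \cite{Qiu}, let $\Omega_0$ be the subset of $\Omega$ they define when $\chi_j(x)=\one_{|x|>j^{-2}}$. Let $\Omega_0'$ be the subset they define when $\chi_j$ is the continuous function
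\[
\phi_j(x)=\min\{1,\max\{0,2j^2|x|-1\}\}.
\]
The Borel map $\conf$ is injective on each of these Borel sets. So if a measure is carried by one of them, $\conf$ is an isomorphism of measure spaces between this measure and its image.

\subsection{Formulation of the main results}
The four theorems below are due to Qiu \cite{Qiu}, apart from small additions that we point out.

\subsubsection{Finite Hua--Pickrell measures}

\begin{thm}\label{T1}
If $s\in\C$ and $\Re s>-\frac12$, then $\gamma_2=0$ holds $\MM^{(s)}$-almost surely.
\end{thm}

For real $s>-\frac12$, $k\ge0$ and $x\in\R^*$ put
\[
\nu_k=s+k-\tfrac12,\qquad u_k(x)=\sgn(x)^k\,|x|^{-1/2}J_{\nu_k}(1/|x|).
\]
The kernel $K^{(s,\infty)}$ of Borodin and Olshanski is
\[
K^{(s)}(x,y)=\frac{u_0(x)u_1(y)-u_1(x)u_0(y)}{2(x-y)} .
\]

\begin{thm}\label{T2}
Let $s>-\frac12$. The kernel $K^{(s)}$ defines an orthogonal projection in $L^2$. Its range $L^{(s)}$ consists of functions that are real-analytic on $\R^*$, and has reproducing kernel $K^{(s)}$. The functions $e_k^{(s)}=\sqrt{\nu_k}\,u_k$, $k\ge1$, form an orthonormal basis of $L^{(s)}$.
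\end{thm}

Qiu notes that the $u_k$ are orthogonal elements of $L^{(s)}$. Their completeness is a form of the decomposition of $L^{(s)}$ into lines found by Bufetov \cite{Buf-Palm} and made explicit by Gorbunov \cite{Gorbunov}; both treat complex $s$. For real $s$ it belongs to the classical theory of Neumann series \cite{Wilkins}. We include the few lines of proof.

\begin{thm}\label{T3}
Let $s>-\frac12$. Then $\MM^{(s)}(\Omega_0\cap\Omega_0')=1$, and $\conf$ is an isomorphism from $(\Omega,\MM^{(s)})$ to $(\Conf(\R^*),\PP_{K^{(s)}})$.
\end{thm}

The proof also covers the cutoff $\one_{|x|\ge j^{-2}}$. Theorems \ref{T1} and \ref{T3} rest on a uniform bound for the second moment of the small eigenvalues. The reduction to this bound is due to Borodin and Olshanski \cite[\S7]{BO} for $\gamma_2$, and to Qiu for $\gamma_1$; Proposition \ref{crit} is a condensed form of their arguments. Qiu obtains the bound from Golinskii's pointwise estimates for orthogonal polynomials on the circle, with a division into cases. We read it off the three-term recurrence (Lemma \ref{key}).

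Recurrence coefficients have been used to study linear statistics in other settings, see \cite{BD,Hardy}. For circular Jacobi $\beta$-ensembles, Assiotis and Najnudel \cite{AN} obtain a related principal value formula through a random Dirac operator and entire functions of Cartwright class.

\subsubsection{Infinite Hua--Pickrell measures}
For $s\in\R$ put $s'=s+n_s$ and, as in \cite{Qiu},
\[
H^{(s)}=L^{(s')}+\spann\{x^je_1^{(s')}:1\le j\le n_s\}.
\]
The main theorem is the following.

\begin{thm}\label{T4}
Let $s\in\R$. Then
\begin{itemize}
\item[(1)] $\MM^{(s)}$ is carried by $\Omega_0\cap\Omega_0'$;
\item[(2)] $H^{(s)}$ satisfies \textup{(A1)--(A3)}, and $\conf$ is an isomorphism from $(\Omega,\MM^{(s)})$ to $(\Conf(\R^*),\BB^{(s)})$, where $\BB^{(s)}=\BB(H^{(s)},\cE_0)$ is suitably normalized.
\end{itemize}
\end{thm}

For $s\le-\frac12$, the arXiv version of \cite{Qiu} states (1) with $\Omega_0'$ alone. Its proof follows Bufetov's treatment of infinite Pickrell measures \cite{Buf-inf}. It uses convergence theorems for finite-rank perturbations of determinantal measures, tightness on $\Omega$, a lemma on weak convergence of reweighted infinite measures, and Skorokhod's representation.

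We stay on the space $H$, where the rescaled spectra already converge almost everywhere, and condition on the event that they lie in $(-R,R)$. A Gram matrix compares the conditioned ensemble with the finite ensemble of parameter $s'$, so that Lemma \ref{key} applies to it. The resulting moment bound also shows that the conditioning events converge in $L^1(m^{(s)})$, and this justifies the passage to the limit.

\section{Finite Hua--Pickrell measures}

Constants denoted by $C$ may change from line to line. They never depend on $N$, $k$ or $\eps$.

\subsection{Approximation approach}\label{approx}
This subsection applies to finite and infinite measures alike. Write $m=m^{(s)}$ and $n=n_s$. By (F1) and (F2), the limits in (F2) exist for $m$-almost every $X$. They define a point $\omega(X)\in\Omega$, and the map $X\mapsto\omega(X)$ sends $m$ to $\MM^{(s)}$. We therefore regard $\gamma_1$, $\gamma_2$, $\delta$, $\cC=\conf(\omega)$ and $r=\max(\alpha_1^+,\alpha_1^-)$ as functions on $(H,m)$.

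Let $\cC_N$ be the spectrum of $X_{N+n}/N$. Since $(N+n)/N\to1$, almost everywhere
\begin{equation}\label{lim1}
\sum_{x\in\cC_N}x\to\gamma_1,\qquad \sum_{x\in\cC_N}x^2\to\delta,\qquad r_N:=\max_{x\in\cC_N}|x|\to r .
\end{equation}
If $f$ and $g$ are continuous, with $f=0$ and $g=1$ near the origin, then also
\begin{equation}\label{lim2}
\sum_{x\in\cC_N}f(x)\to\sum_{x\in\cC}f(x),\qquad \Psi_g(\cC_N)\to\Psi_g(\cC),
\end{equation}
because, for a given $X$, only boundedly many extreme eigenvalues contribute. Finally, $w^{(s)}_{N+n}=w_N^{(s+n)}$. So by \eqref{HP} and Weyl's integration formula, for large $N$ the distribution of $\cC_N$ is
\begin{equation}\label{radial}
\mathrm{const}\prod_{1\le i<j\le N+n}(x_i-x_j)^2\prod_{j=1}^{N+n}w_N^{(s+n)}(Nx_j)\,dx_j .
\end{equation}

\subsection{The basic estimate}
Let $\Re s>-\frac12$. For $1\le k\le N$, let $p_k$ be the monic orthogonal polynomial \emph{of degree $N-k$} for the weight $w_N^{(s)}$, and let $h_k$ be its squared norm. With $q=N-k$ and $t=\Re s+k$, the classical formulas \cite[Prop.~1.2]{BO} read
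\begin{align}
p_k(x)&=(x-i)^q\,{}_2F_1\Big(-q,\,s+k;\,2t;\,\frac2{1+ix}\Big),\label{poly}\\
h_k&=\pi\,2^{2-2t}\,\frac{\Gamma(2t-1)\,\Gamma(2t)\;q!}{|\Gamma(s+k)|^2\,\Gamma(q+2t)} .\label{norm}
\end{align}
The real functions
\[
e_{k,N}(x)=\sgn(x)^N\sqrt{N\,w_N^{(s)}(Nx)/h_k}\;p_k(Nx),\qquad 1\le k\le N,
\]
are orthonormal in $L^2$. Put $e_{k,N}=0$ for $k>N$. By \eqref{radial}, $\cC_N$ is an orthogonal polynomial ensemble, with law $\PP_{K_N}$ for the kernel $K_N(x,y)=\sum_k e_{k,N}(x)e_{k,N}(y)$.

\begin{lem}\label{key}
We have $\|x\,e_{k,N}\|_{2}\le C/k$ for all $N$ and all $k\ge2$. Consequently
\begin{equation}\label{small}
\int_{-\eps}^{\eps}x^2K_N(x,x)\,dx\le\eps^2+2C\eps\qquad(\eps>0).
\end{equation}
\end{lem}

\begin{proof}
For $2\le k\le N$ we have the three-term recurrence
\[
xp_k=p_{k-1}+\beta_kp_k+a_kp_{k+1},
\]
where $a_k=h_k/h_{k+1}$ for $k<N$ and $a_N=0$. Hence
\[
N^2\|x\,e_{k,N}\|_2^2=a_{k-1}+\beta_k^2+a_k .
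\]
By \eqref{poly}, the coefficient of $x^{q-1}$ in $p_k$ is $-q\,\Im s/t$. Together with \eqref{norm}, this gives
\[
a_k=\frac{q(q+2t)\,|s+k|^2}{t^2(4t^2-1)}\quad(k\ge1),\qquad
\beta_k=\frac{(N+\Re s)\,\Im s}{t(t-1)}\quad(k\ge2).
\]
Since $\Re s>-\frac12$, these are $O(N^2/k^2)$ and $O(N/k^2)$, and the first assertion follows. The term $k=1$ contributes at most $\eps^2$ to the integral in \eqref{small}. The other terms contribute at most
\[
\sum_{k\ge2}\min\Big(\eps^2,\frac{C^2}{k^2}\Big)\le\int_0^\infty\min\Big(\eps^2,\frac{C^2}{v^2}\Big)dv=2C\eps. \qedhere
\]
\end{proof}

\subsection{The parameters \texorpdfstring{$\gamma_2$ and $\gamma_1$}{gamma2 and gamma1}}
The next proposition allows $m$ to be infinite, and will be used again in Section \ref{inf}.

\begin{prop}\label{crit}
Let $A_N,A\subset H$ be Borel sets such that $\one_{A_N}\to\one_A$ almost everywhere and $0<m(A_N)\le M<\infty$. Suppose that under $m(\,\cdot\mid A_N)$ the law of $\cC_N$ is $\PP_{P_N}$, where $P_N$ is a projection of finite rank and
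\begin{equation}\label{hyp}
\int_{-\eps}^\eps x^2P_N(x,x)\,dx\le C\eps\qquad(0<\eps\le1).
\end{equation}
Then $\gamma_2=0$ almost everywhere on $A$. If the functions $P_N(x,x)$ are even, then the formula for $\gamma_1$ in \eqref{supp} also holds almost everywhere on $A$, for each of the cutoffs $\phi_j$, $\one_{|x|>j^{-2}}$ and $\one_{|x|\ge j^{-2}}$.
\end{prop}

\begin{proof}
Let $\chi:\R\to[0,1]$ be even and continuous, equal to $0$ near the origin and to $1$ for $|x|\ge\eps$. By \eqref{lim1} and \eqref{lim2}, almost everywhere
\begin{align*}
\sum_{x\in\cC_N}x^2(1-\chi(x))&\longrightarrow\delta-\sum_{x\in\cC}x^2\chi(x)\ge\gamma_2,\\
\sum_{x\in\cC_N}x(1-\chi(x))&\longrightarrow\gamma_1-\sum_{x\in\cC}x\chi(x).
\end{align*}
Given $A_N$, the first sum on the left has mean at most $C\eps$. Fatou's lemma gives $\int_A\gamma_2\,dm\le MC\eps$ for every small $\eps$, so $\gamma_2=0$ almost everywhere on $A$.

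If $P_N(x,x)$ is even, then by \eqref{var} the second sum has conditional mean $0$ and conditional variance at most $C\eps$. Fatou's lemma gives
\begin{equation}\label{pv}
\int_A\Big|\gamma_1-\sum_{x\in\cC}x\chi(x)\Big|^2dm\le MC\eps .
\end{equation}
Each of the three cutoffs $\chi_j$, $j\ge2$, is a pointwise limit of functions $\chi$ as above, with $\eps=2j^{-2}$, that vanish on a common neighbourhood of $0$. Only finitely many points of $\cC$ lie outside this neighbourhood. So, by Fatou's lemma again, \eqref{pv} holds for $\chi_j$ with $\eps=2j^{-2}$. These bounds are summable in $j$, hence the integrands tend to $0$ almost everywhere on $A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Apply Proposition \ref{crit} with $A_N=A=H$ and $P_N=K_N$. The hypothesis \eqref{hyp} follows from \eqref{small}.
\end{proof}

\subsection{The limit kernel}
Let $s>-\frac12$ be real, and write $e_k=e_k^{(s)}$. We use the following standard formulas, valid for $\nu>0$ (see \cite[\S\S3.2, 3.3, 3.31, 13.42]{Watson}):
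\begin{gather}
J_{\nu-1}(z)+J_{\nu+1}(z)=\frac{2\nu}{z}J_\nu(z),\qquad
|J_\nu(z)|\le\frac{|z/2|^\nu e^{|\Im z|}}{\Gamma(\nu+1)},\label{B1}\\
e^{\mp iz}\,{}_1F_1\big(\nu+\tfrac12;2\nu+1;\pm2iz\big)=\frac{\Gamma(\nu+1)}{(z/2)^{\nu}}J_\nu(z),\qquad
\int_0^\infty J_\nu(z)^2\frac{dz}{z}=\frac1{2\nu}.\label{B2}
\end{gather}
Define $U_N,U:\ell^2(\N)\to L^2$ by $U_Nc=\sum_k c_ke_{k,N}$ and $Uc=\sum_k c_ke_k$.

\begin{lem}\label{conv}
For each $k\ge1$ we have $e_{k,N}\to e_k$ in $L^2$. In particular, the $e_k$ are orthonormal and $U$ is an isometry. If $g:\R\to[0,1]$ is Borel and equals $1$ near $0$, then $\sqrt{1-g}\,U$ is Hilbert--Schmidt, and $\sqrt{1-g}\,U_N\to\sqrt{1-g}\,U$ in Hilbert--Schmidt norm.
\end{lem}

\begin{proof}
Fix $k$ and $x\ne0$. Here $t=s+k$ and $w_N^{(s)}(x)=(1+x^2)^{-q-t}$. As $N\to\infty$,
\begin{gather*}
(Nx-i)^q\sqrt{w_N^{(s)}(Nx)}\sim\sgn(x)^q|Nx|^{-t}e^{-i/x},\\
{}_2F_1\Big(-q,t;2t;\frac2{1+iNx}\Big)\to{}_1F_1\Big(t;2t;\frac{2i}x\Big),\qquad
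h_k\sim\frac{2^{2t}\,\Gamma(t+\frac12)^2}{2t-1}\,N^{1-2t}.
\end{gather*}
The second limit is termwise, the $j$-th term being bounded by $(2/|x|)^j/j!$. The third uses the duplication formula for $\Gamma$. By the first formula in \eqref{B2}, with $\nu=\nu_k=t-\frac12$, we get $e_{k,N}(x)\to e_k(x)$. By the second, $\|e_k\|_2=1$. Pointwise convergence together with convergence of the norms implies convergence in $L^2$.

If $g=1$ on $(-\eps,\eps)$, then Lemma \ref{key} gives $\|\sqrt{1-g}\,e_{k,N}\|_2\le C/(\eps k)$ for $k\ge2$. The last assertion follows by dominated convergence in $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
The recurrence in \eqref{B1} says that $u_{k-1}+u_{k+1}=2\nu_k\,x\,u_k$ for $k\ge1$. Put $W_k=u_k(x)u_{k+1}(y)-u_{k+1}(x)u_k(y)$. Then
\[
2(x-y)\,e_k(x)e_k(y)=W_{k-1}-W_k ,
\]
and $W_k\to0$ by the inequality in \eqref{B1}. Summing over $k$ gives
\[
K^{(s)}(x,y)=\sum_{k\ge1}e_k(x)e_k(y).
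\]
Thus $K^{(s)}=UU^*$ is the projection onto the closed span of the $e_k$.

Each $e_k$ extends holomorphically from the two half-lines to the two half-planes $\pm\Re z>0$. By \eqref{B1}, the series $\sum_k|e_k(z)|^2$ converges locally uniformly there. Hence $\sum_k c_ke_k$ is holomorphic in these half-planes for every $c\in\ell^2(\N)$, and its value at $x\in\R^*$ is its inner product with $K^{(s)}(\cdot,x)$.
\end{proof}

\subsection{Conclusion}

\begin{lem}\label{many}
Let $P$ be a projection of infinite rank, locally of trace class on $\R^*$, such that $P(x,x)$ is even. Then $\PP_P$-almost every configuration has infinitely many points on each half-line.
\end{lem}

\begin{proof}
Let $D$ be a compact subset of an open half-line, and let $\#_D$ count the points in $D$. Apply \eqref{DPP} with $g=1-\frac12\one_D$, and use the inequality $\det(1-B)\le e^{-\tr B}$ for $0\le B\le1$. This gives $\E\,2^{-\#_D}\le\exp(-\frac12\int_DP(x,x)\,dx)$. The right side tends to $0$ as $D$ exhausts the half-line.
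\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $g:\R\to[0,1]$ be continuous and equal to $1$ near $0$. Since $K_N=U_NU_N^*$, Lemma \ref{conv} shows that $\sqrt{1-g}\,K_N\sqrt{1-g}$ tends to $\sqrt{1-g}\,K^{(s)}\sqrt{1-g}$ in trace norm. By \eqref{lim2} and \eqref{DPP},
\[
\int\Psi_g(\cC)\,dm=\lim_{N\to\infty}\int\Psi_g(\cC_N)\,dm=\int\Psi_g\,d\PP_{K^{(s)}} .
\]
So $\cC$ has law $\PP_{K^{(s)}}$, as first shown in \cite{BO}. The functions $K_N(x,x)$ and $K^{(s)}(x,x)$ are even. Therefore the conditions \eqref{supp} follow from Lemma \ref{many} and from Proposition \ref{crit} with $A_N=A=H$.
\end{proof}

\section{Infinite Hua--Pickrell measures}\label{inf}

In this section $s$ is any real number and $n=n_s$. For $k\ge1$, the functions $e_{k,N}$ and $e_k$ are those of Section 2 \emph{for the parameter $s'=s+n$}, and so are the operators $U_N$, $U$, $K_N$. We add $n$ more functions:
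\[
e_{k,N}=x^{1-k}e_{1,N},\qquad e_k=x^{1-k}e_1\qquad(1-n\le k\le0).
\]
Let $\ell^2$ be the space of square-summable sequences indexed by $k\ge1-n$. By Theorem \ref{T2},
\[
H^{(s)}=\Big\{\sum_{k\ge1-n}c_ke_k:\ c\in\ell^2\Big\},
\]
and all elements of this space are real-analytic on $\R^*$.

\subsection{The radial part as a Gram determinant}
Call a Borel function $g:\R\to[0,1]$ \emph{admissible} if it has bounded support and equals $1$ near $0$. Call a set $S$ a \emph{window} if $\one_S$ is admissible. For admissible $g$ define the matrices
\[
G(g)=\Big[\int g\,e_je_k\,dx\Big]_{j,k\ge1-n},\qquad
G_N(g)=\Big[\int g\,e_{j,N}e_{k,N}\,dx\Big]_{1-n\le j,k\le N}.
\]
We regard $G_N(g)$ as an operator on $\ell^2$ by letting it act as the identity on the coordinates $k>N$.

For $1-n\le k\le N$, the function $e_{k,N}$ is a polynomial of exact degree $N-k$ times $\sgn(x)^N w_N^{(s')}(Nx)^{1/2}$. So the density in \eqref{radial} is proportional to $(\det[e_{k,N}(x_j)])^2$. Andr\'eief's identity gives, for large $N$,
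\begin{equation}\label{gram}
\int\Psi_g(\cC_N)\,dm=\kappa_N\det G_N(g),
\end{equation}
where $\kappa_N\in(0,\infty)$ does not depend on $g$.

\begin{lem}\label{trace}
For admissible $g$, the operator $G(g)-1$ is of trace class on $\ell^2$, and $G_N(g)-G(g)\to0$ in trace norm.
\end{lem}

\begin{proof}
On the block $j,k\ge1$ we have $G_N(g)-1=-U_N^*(1-g)U_N$ and $G(g)-1=-U^*(1-g)U$. For this block the claim follows from Lemma \ref{conv}.

There remain $n$ rows and, symmetrically, $n$ columns. Each of their entries converges, because $e_{k,N}\to e_k$ in $L^2$ for $k\ge1$ and $g$ has bounded support. For $j\le0$ and $k\ge2$, Lemma \ref{key} gives
\[
|G_N(g)_{jk}|\le\|g\,x^{-j}e_{1,N}\|_2\,\|x\,e_{k,N}\|_2\le C/k .
\]
So these rows and columns converge in $\ell^2$. As there are finitely many of them, they converge in trace norm.
\end{proof}

\subsection{Determinantal measures on windows}
Formula \eqref{ratio} below is Bufetov's rule for multiplicative functionals (see \cite{Buf-inf}), written in the coordinates $c_k$. The argument for injectivity is Qiu's.

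\begin{lem}\label{window}
Let $S$ be a window. Then $G(\one_S)$ is positive and invertible, and $\one_SH^{(s)}$ is a closed subspace of $L^2$. The projection $P_S$ onto it has infinite rank and is locally of trace class on $\R^*$. For every Borel function $g:\R\to[0,1]$ equal to $1$ near $0$,
\begin{equation}\label{ratio}
\int\Psi_g\,d\PP_{P_S}=\frac{\det G(g\one_S)}{\det G(\one_S)} .
\end{equation}
\end{lem}

\begin{proof}
The operator $T:\ell^2\to L^2$, $Tc=\one_S\sum_k c_ke_k$, is bounded. Its range is $\one_SH^{(s)}$, and $T^*T=G:=G(\one_S)$.

Suppose that $Tc=0$. By analyticity, $\sum_k c_ke_k=0$ on all of $\R^*$. Hence $Qe_1\in L^2$, where $Q(x)=\sum_{k\le0}c_kx^{1-k}$. If $Q\ne0$, then $\deg Q\ge1$ and $n\ge1$, so that $s'\le\frac12$. Since $|e_1(x)|\asymp|x|^{-1-s'}$ at infinity, $|Qe_1|$ is then bounded below at infinity by a positive multiple of $|x|^{-1/2}$, which is impossible. So $Q=0$, and $c=0$ by the orthonormality of $e_1,e_2,\dots$

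Thus $G$ is injective. It is a compact perturbation of the identity by Lemma \ref{trace}, hence invertible. It follows that $T$ has closed range and that $P_S=TG^{-1}T^*$. By Lemma \ref{conv}, the operator $B=\sqrt{1-g}\,T$ is Hilbert--Schmidt. So $\sqrt{1-g}\,P_S\sqrt{1-g}=BG^{-1}B^*$ is of trace class, and in particular $P_S$ is locally of trace class. Since $G-B^*B=G(g\one_S)$, formula \eqref{DPP} gives
\[
\int\Psi_g\,d\PP_{P_S}=\det(1-BG^{-1}B^*)=\det(1-G^{-1}B^*B)=\frac{\det G(g\one_S)}{\det G}. \qedhere
\]
\end{proof}

\subsection{Passage to the limit}
Choose $R>0$ such that $m(r=R)=0$ and $m(r<R)>0$. Since $m$ is $\sigma$-finite, all sufficiently large $R$ outside a countable set qualify. Put
\[
S=(-R,R),\qquad A_N=\{r_N<R\},\qquad A=\{r<R\}.
\]
By \eqref{lim1}, $\one_{A_N}\to\one_A$ almost everywhere. From now on $N$ is large, and constants may depend on $R$.

\begin{prop}\label{main}
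We have $m(A)<\infty$. Under $m(\,\cdot\mid A)$, the law of $\cC$ is $\PP_{P_S}$, and $\omega\in\Omega_0\cap\Omega_0'$ almost surely.
\end{prop}

\begin{proof}
\emph{Step 1: the second moment bound.} By \eqref{gram}, $0<m(A_N)<\infty$. Write $\E_N$ for the expectation under $m(\,\cdot\mid A_N)$. Under this measure, $\cC_N$ is the orthogonal polynomial ensemble \eqref{radial} with the weight restricted to $S$. Its law is $\PP_{P_N}$, where $P_N$ is the projection onto the span of the functions $\one_Se_{k,N}$. The function $P_N(x,x)$ is even because the restricted weight is even.

By Lemmas \ref{trace} and \ref{window}, the inverses of the matrices $G_N(\one_S)$ are uniformly bounded. Therefore, for $x\in S$,
\[
P_N(x,x)=\sum_{j,k}\big(G_N(\one_S)^{-1}\big)_{jk}\,e_{j,N}(x)e_{k,N}(x)\le C\sum_{k\ge1-n}e_{k,N}(x)^2 .
\]
On $S$, each of the $n$ terms with $k\le0$ is at most $Ce_{1,N}(x)^2$. So $P_N(x,x)\le C\,\one_S(x)K_N(x,x)$, and \eqref{small} gives
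\begin{equation}\label{small2}
\int_{-\eps}^\eps x^2P_N(x,x)\,dx\le C\eps\qquad(\eps>0).
\end{equation}

\emph{Step 2: the measures $m(A_N)$ are bounded, and $m(A_N\triangle A)\to0$.} Put $d=N+n$. Taking $\eps=R$ in \eqref{small2} and using \eqref{var} and evenness, we get
\[
\E_N\tr X_d^2\le CN^2,\qquad \E_N(\tr X_d)^2\le CN^2 .
\]
As in \cite{OV,Buf-AIF}, these two traces control the entries. Indeed, the measure $m(\,\cdot\mid A_N)$ is $U(d)$-invariant, so for distinct $i,j\le d$,
\[
\E_N|X_{ij}|^2\le\frac{\E_N\tr X_d^2}{d(d-1)},\qquad
\E_NX_{ii}^2=\frac{\E_N(\tr X_d)^2+\E_N\tr X_d^2}{d(d+1)} .
\]
The inequality holds because all off-diagonal entries have the same law. The equality holds because a uniform unit vector $v\in\C^d$ satisfies $\E|v_a|^2|v_b|^2=(1+\delta_{ab})/(d(d+1))$. Hence $\E_N\tr X_{N_0}^2\le C_0$, with $C_0$ independent of $N$.

The set $D_\lambda=\{\tr X_{N_0}^2\le\lambda\}$ has finite $m$-measure by \eqref{HP}. Markov's inequality gives
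\[
m(A_N\setminus D_\lambda)\le\frac{C_0}{\lambda}\,m(A_N).
\]
With $\lambda=2C_0$ this yields $m(A_N)\le M:=2\,m(D_{2C_0})<\infty$. Therefore $m(A_N\setminus D_\lambda)\le C_0M/\lambda$ for every $\lambda$. By Fatou's lemma, both bounds hold for $A$ as well. On $D_\lambda$, dominated convergence gives $m((A_N\triangle A)\cap D_\lambda)\to0$. Letting $\lambda\to\infty$, we conclude that $m(A_N\triangle A)\to0$.

\emph{Step 3: identification of the limit.} Let $g:\R\to[0,1]$ be continuous and equal to $1$ near $0$. By \eqref{lim2} and Step 2, and then by \eqref{gram} and Lemma \ref{trace},
\begin{align*}
\frac1{m(A)}\int_A\Psi_g(\cC)\,dm&=\lim_{N\to\infty}\E_N\Psi_g(\cC_N)\\
&=\lim_{N\to\infty}\frac{\det G_N(g\one_S)}{\det G_N(\one_S)}=\frac{\det G(g\one_S)}{\det G(\one_S)} .
\end{align*}
By \eqref{ratio}, the conditional law of $\cC$ is $\PP_{P_S}$.

Each $e_k$ is even or odd, so $P_S(x,x)$ is even. By Lemma \ref{many}, all the $\alpha_i^\pm$ are positive almost everywhere on $A$. Steps 1 and 2 verify the hypotheses of Proposition \ref{crit}, which gives the other two conditions in \eqref{supp}.
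\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
The sets $\{r<R\}$ exhaust $H$ up to a null set, so (1) follows from Proposition \ref{main}.

For (2), note that $\cE_0\cup B\cup\{0\}$ is a window for every precompact Borel set $B\subset\R^*$. So (A1) and (A2) follow from Lemma \ref{window}, and (A3) follows from analyticity. Let $\BB$ be the image of $\MM^{(s)}$ under $\conf$. Every configuration $\conf(\omega)$ has finitely many points outside $\cE_0$.

Given a window $S'$, choose $R$ as above with $S'\subset S=(-R,R)$. Let $g:\R\to[0,1]$ be Borel and equal to $1$ near $0$. By Proposition \ref{main} and \eqref{ratio},
\[
\int_{\Conf(\R^*;S')}\Psi_g\,d\BB=m(A)\int\Psi_{g\one_{S'}}\,d\PP_{P_S}=m(A)\,\frac{\det G(g\one_{S'})}{\det G(\one_S)} .
\]
The case $g=1$ shows that $0<\BB(\Conf(\R^*;S'))<\infty$. Dividing by this mass and applying \eqref{ratio} to $S'$, we see that the normalized restriction of $\BB$ to $\Conf(\R^*;S')$ is $\PP_{P_{S'}}$. Thus $\BB$ has the two properties that define $\BB(H^{(s)},\cE_0)$. By (1), $\conf$ is injective on a Borel set of full measure, so it is an isomorphism.
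\end{proof}

\end{document}
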